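\documentclass{amsart}
\usepackage{amsmath,amssymb,enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\db}[1]{\{\!\!\{#1\}\!\!\}}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\F}{\mathcal F}
\newcommand{\cS}{\mathcal S}
\newcommand{\cE}{\mathcal E}
\newcommand{\cO}{\mathcal O}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cB}{\mathcal B}
\newcommand{\cP}{\mathcal P}
\newcommand{\Mat}{\mathrm{Mat}}
\newcommand{\tr}{\mathrm{tr}\,}
\newcommand{\step}[1]{\smallskip\underline{\textit{Step #1:}}}

\title{Noncommutative Integrability of Kontsevich's Map on $4\times4$ Matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In this paper we prove the conjecture of M.~Kontsevich that the composition of entrywise inversion, transposition and matrix inversion is an integrable transformation of $4\times 4$ matrices with noncommuting entries. We construct a Lax matrix over the free skew field. It is the boundary measurement of a network on a cylinder, and the noncommutative $r$-matrix formalism of S.~Arthamonov, N.~Ovenhouse and M.~Shapiro applies to it. When the entries are $d\times d$ matrices, the map is Liouville integrable for every $d$, and its square is a shift on Jacobians of curves of genus $(2d-1)^2$. A very general orbit is dense in a union of two such Jacobians.
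\end{abstract}

\maketitle

\section{Introduction}

This paper belongs to the line of work on birational maps in noncommuting variables collected by M.~Kontsevich in \cite{K}. Such a map can be evaluated on $d\times d$ matrices for all $d$. It is regarded as integrable if for every $d$ it acts by shifts along a fibration into abelian varieties. Many examples of \cite{K} are now well understood. Their Laurent and positivity properties were proved in \cite{BR,LS,Ru}, a Lax matrix for the example in two variables comes from \cite{EW}, and the recursions of odd order were solved in \cite{DK}.

Section 3 of \cite{K} concerns the following map $\Phi$. Take an $n\times n$ matrix, invert each entry, transpose, and invert the resulting matrix. Matrices are considered up to left and right multiplication by diagonal ones. For commuting entries this dynamics goes back to lattice statistical mechanics \cite{BMV}. In that case I.~Korepanov \cite{Ko} solved it for $n\leqslant4$, using elliptic theta functions for $n=4$, while for $n\geqslant5$ the degrees of the iterates grow exponentially \cite{BT}.

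For noncommuting entries Kontsevich made two predictions. The first is that $\Phi^3$ is the identity when $n=3$. It was proved by N.~Iyudu and S.~Shkarin \cite{IS}. The second is that for $n=4$ the map ``should give a genuinely nontrivial integrable system''. As evidence he noted that for scalar entries a generic orbit is dense in a union of two elliptic curves. To our knowledge, the second prediction has remained open for every $d\geqslant2$.

We prove it. For the Poisson part of the proof we use the method which S.~Arthamonov, N.~Ovenhouse and M.~Shapiro \cite{AOS} developed for networks with noncommutative weights. They write the double bracket \cite{VdB} between boundary measurements of a cylindrical network as a twisted commutator with an $r$-matrix. This form survives gluing of networks. It yields a Lax equation, commuting traces, and Hamiltonian flows which interpolate refactorizations.

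The difficulty is that $\Phi$ comes with neither a cylinder nor a spectral parameter. We obtain both by placing the entries of the matrix $M$ on the edges of the complete bipartite graph $K_{4,4}$ and imposing at each vertex a linear condition given by a $2$-plane in $\C^4$. The cross-ratios of the planes are the spectral parameters. The resulting integrals are easy to state. If $P$ and $Q$ are diagonal $4\times4$ matrices with scalar entries, then the polynomial
\begin{equation}
\det\,[P,\,MQM^{-1}]
\label{eq:Commutator}
\end{equation}
in these eight scalars is preserved by $\Phi$ up to a constant factor.

Apart from \cite{AOS} we rely on several classical ideas: determinantal representations of curves \cite{Be}, linearization of Lax flows \cite{RS}, refactorization of matrix polynomials \cite{MV}, and B\"acklund transformations viewed as shifts on Jacobians \cite{KV}. We prove the versions that we need.

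The text is organized as follows. Section 2 states the main theorem. In Section 3 the Lax matrix is constructed, and in Section 4 its $r$-matrix bracket is computed. Section 5 identifies the phase space with a family of Jacobians, and Section 6 describes the action of $\Phi$ on this family. Liouville integrability and the description of orbits are obtained in Section 7.

\section{Kontsevich's Map and the Main Theorem}

Let $R$ be a unital $\C$-algebra. For $M\in\Mat_4(R)$ with invertible entries put
\[
J(M)_{ji}=(M_{ij})^{-1},\qquad \Phi(M)=J(M)^{-1},
\]
provided the last inverse exists. The map $\Phi$ commutes with \emph{gauge transformations}, that is, with left and right multiplication by invertible diagonal matrices over $R$. Every gauge class contains a \emph{normalized} matrix, with $M_{i4}=M_{4j}=1$ for all $i,j$. A normalized matrix is determined by
\[
N\in\Mat_3(R),\qquad N_{ji}=(M_{ij})^{-1},\quad i,j\leqslant3,
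\]
and $N$ is unique up to simultaneous conjugation of its entries.

We use two choices of $R$. The first is the free skew field $\F$ generated by the $M_{ij}$. Recall that a rational expression which is defined at some point with scalar entries is defined in $\F$ \cite{Co}. The second is $R=\Mat_d(\C)$. Here we denote by $\cM_d$ the variety of gauge classes, considered birationally as in \cite{K}. It has dimension $8d^2+1$. Being a composition of two involutions, $\Phi$ is birational on $\cM_d$.

Let $\PP$ be the projective line of $\C^3/\C(1,1,1)$, and let $e_1,e_2,e_3$ denote the basis vectors of $\C^3$ and also their classes in $\PP$. The surface $\PP\times\PP$ contains six lines
\[
\ell_i=\{e_i\}\times\PP,\qquad \ell'_j=\PP\times\{e_j\},
\]
of classes $\cO(1,0)$ and $\cO(0,1)$ respectively.

\begin{definition}
A marked curve is a smooth curve $C\subset\PP\times\PP$ of bidegree $(2d,2d)$, transversal to the six lines and avoiding the points $\ell_i\cap\ell'_j$, together with six $d$-element subsets $D_i\subset C\cap\ell_i$ and $D'_j\subset C\cap\ell'_j$.
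\end{definition}

Such a curve has genus $g=(2d-1)^2$. Marked curves form a variety $\cB_d$ of dimension $4d^2+4d$. It carries an involution $\sigma$ without fixed points, which replaces each of the six subsets by its complement in the intersection of $C$ with the corresponding line. Let $\cP_d\to\cB_d$ be the family of line bundles $\cE$ on $C$ with $\chi(\cE^{-1})=2d$. Its fibers are torsors over the Jacobians $\mathrm{Jac}(C)$.

\begin{theorem}\label{th:Main}
For every $d\geqslant1$ the following holds.
\begin{enumerate}[\upshape(a)]
\item There is a birational isomorphism between $\cM_d$ and $\cP_d$.
\item Under this isomorphism $\Phi$ covers $\sigma$, and $\Phi^2$ is the shift $\cE\mapsto\cE\otimes\cO_C(-1,1)$.
\item $\Phi$ preserves a rational Poisson structure of rank $2g$ on $\cM_d$, for which the functions on $\cB_d$ are in involution. Since $\dim\cB_d=\dim\cM_d-g$, the map is Liouville integrable.
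\item The Zariski closure of the orbit of a very general point is a union of two fibers of $\cP_d\to\cB_d$. The rational integrals of $\Phi$ are exactly the $\sigma$-invariant rational functions on $\cB_d$.
\end{enumerate}
\end{theorem}

For $d=1$, part (d) gives the two elliptic curves of \cite{K}. The integrals for all $d$ come from a single Lax matrix over $\F$, see Theorems \ref{th:Lax} and \ref{th:RMatrix}.

\section{Networks and the Lax Matrix}

\subsection{Solutions of a Network}

We regard $M_{ij}$ as the weight of the edge $(i,j)$ of $K_{4,4}$. Fix a left $R$-module $Z$.

\begin{definition}
For subspaces $U,U'\subset\C^4$, the space of solutions $\cS(M;U,U')$ consists of the arrays $x=(x_{ij})\in Z^{4\times4}$ such that
\[
(x_{ij})_{i=1}^4\in U\otimes Z\quad\text{for every }j,\qquad
(M_{ij}x_{ij})_{j=1}^4\in U'\otimes Z\quad\text{for every }i.
\]
\end{definition}

A gauge transformation of $M$ multiplies the columns of $x$ by invertible elements of $R$. Rescaling the coordinates of $U$ or of $U'$ by nonzero scalars rescales the rows or the columns of $x$. None of these operations changes the space of solutions up to isomorphism.

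Write $\langle\,,\rangle$ for the determinant pairing on $\C^2$. For nonzero vectors $a_1,\dots,a_4$ spanning $\C^2$ define the $2$-planes
\[
U_a=\big\{(\langle a_i,\xi\rangle)_{i}\;:\;\xi\in\C^2\big\},\qquad
U_a^\perp=\Big\{x\in\C^4\;:\;\sum_i x_ia_i=0\Big\}.
\]

\begin{lemma}[Inversion]\label{lem:Inversion}
For any two such quadruples $a,b$ there is an isomorphism, natural in $Z$,
\[
\cS(M;U_a^\perp,U_b)\simeq\cS(\Phi(M);U_a,U_b^\perp).
\]
\end{lemma}

\begin{proof}
Let $x$ belong to the left hand side. The conditions on rows say that $M_{ij}x_{ij}=\langle b_j,\eta_i\rangle$ for unique $\eta_i\in\C^2\otimes Z$. The condition on the $j$-th column says that the tensor $\sum_iJ(M)_{ji}\,a_i\otimes\eta_i$ is annihilated by pairing its second factor with $b_j$. Equivalently,
\begin{equation}
\xi_j\otimes b_j=\sum_iJ(M)_{ji}\;a_i\otimes\eta_i\qquad\text{in }\C^2\otimes\C^2\otimes Z
\label{eq:XiEta}
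\end{equation}
for a unique $\xi_j\in\C^2\otimes Z$. Thus the left hand side is the space of solutions $(\xi,\eta)$ of (\ref{eq:XiEta}). Inverting $J(M)$ we rewrite this system as
\[
a_i\otimes\eta_i=\sum_j\Phi(M)_{ij}\;\xi_j\otimes b_j .
\]
Given $\xi$, it has a solution $\eta$, necessarily unique, if and only if $\sum_j\Phi(M)_{ij}\langle a_i,\xi_j\rangle\, b_j=0$ for all $i$. This says that $x'_{ij}=\langle a_i,\xi_j\rangle$ belongs to the right hand side.
\end{proof}

\subsection{Spectral Parameters}

For $p\in\C^3$ take $a_i=(1,p_i)$ for $i\leqslant3$ and $a_4=(0,1)$. The corresponding planes are
\begin{align*}
U_p&=\{(u+p_1v,\;u+p_2v,\;u+p_3v,\;v)\},\\
U_p^\perp&=\{x\;:\;x_1+x_2+x_3=0,\quad p_1x_1+p_2x_2+p_3x_3+x_4=0\}.
\end{align*}
They do not change when a constant is added to all $p_i$. In the same way $q\in\C^3$ defines a quadruple $b$. We put
\[
\cS^+(M)=\cS(M;U_p^\perp,U_q),\qquad \cS^-(M)=\cS(M;U_p,U_q^\perp),
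\]
so that Lemma \ref{lem:Inversion} reads $\cS^+(M)\simeq\cS^-(\Phi(M))$.

The next lemma is where the size $4$ matters. It expresses the classical fact that four points on a line are Gale dual to themselves. Put
\[
\varphi_i(p)=\prod_{k\leqslant3,\;k\neq i}(p_i-p_k)\quad(i\leqslant3),\qquad\varphi_4(p)=-1.
\]

\begin{lemma}[Rescaling]\label{lem:Rescaling}
If each of $p$ and $q$ has distinct entries, then
\begin{equation}
\rho(x)_{ij}=\frac{\varphi_i(p)}{\varphi_j(q)}\,x_{ij}
\label{eq:Rho}
\end{equation}
is an isomorphism $\cS^+(M)\to\cS^-(M)$.
\end{lemma}

\begin{proof}
By Lagrange interpolation, $\sum_{i\leqslant3}p_i^k/\varphi_i(p)$ equals $0,0,1$ for $k=0,1,2$. Hence $U_p=\mathrm{diag}(\varphi(p))\,U_p^\perp$, and likewise for $q$.
\end{proof}

We now eliminate most of the unknowns. Let $\iota$ be the inclusion of $\{z\in Z^3: z_1+z_2+z_3=0\}$ into $Z^3$, and let $\pi$ be the projection of $Z^3$ onto its quotient by the constant vectors. Both spaces are isomorphic to $Z^2$. Let $\mathbf E$ be the $3\times3$ matrix with all entries equal to $1$, so that $\mathbf E\iota=0$ and $\pi\mathbf E=0$. Identifying $p$ and $q$ with diagonal $3\times3$ matrices, define the $2\times2$ matrix over $R$
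\begin{equation}
K(p,q)=\pi\,\big(q\,(N-\mathbf E)\,p-N\,p\,N^{-1}q\,N\big)\,\iota .
\label{eq:K}
\end{equation}
It is bilinear in $(p,q)$ and vanishes when $p$ or $q$ is constant.

\begin{lemma}[Elimination]\label{lem:Elimination}
Let $M$ be normalized, with $N$ invertible. For all $p,q$ the map $x\mapsto z=(x_{14},x_{24},x_{34})$ identifies $\cS^+(M)$ with $\ker K(p,q)$. Moreover,
\begin{equation}
x_{ij}=N_{ji}(u_i+q_jz_i)\quad(i,j\leqslant3),\qquad\text{where}\quad u=-N^{-1}qNz.
\label{eq:Solution}
\end{equation}
\end{lemma}

\begin{proof}
The condition on the fourth column says that $\sum z_i=0$ and $x_{44}=-\sum p_iz_i$. The conditions on the first three rows say that $x_{ij}=N_{ji}(u_i+q_jz_i)$ for some $u\in Z^3$. The conditions on the first three columns become
\[
Nu+qNz=0,\qquad x_{4j}=-(Npu+qNpz)_j .
\]
The fourth row requires $x_{4j}-q_jx_{44}$ to be independent of $j\leqslant3$. After substituting $u$ this is the equation $K(p,q)z=0$.
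\end{proof}

\subsection{Recovering the Weights}

In this subsection $R=\Mat_d(\C)$ and $Z=\C^d$. Let $\cN_d$ be the variety of bilinear maps $\C^2\times\C^2\to\Mat_{2d}(\C)$ modulo left and right multiplication by $GL_{2d}$, considered birationally. In the source of $K$ consider the subspaces
\[
S_i=\{z\;:\;z_i=0\},\qquad S'_j=\{z\;:\;(Nz)_j=0\}.
\]

\begin{proposition}\label{prop:Recover}
The following holds for $N,\widetilde N$ in a dense open subset of $\Mat_3(R)$.
\begin{enumerate}[\upshape(a)]
\item Each of the six pencils $K(e_i,\cdot)$, $K(\cdot,e_j)$ degenerates at exactly $2d$ points of $\PP$, all different from $e_1,e_2,e_3$. The subspace $S_i$ is spanned by $d$ of the $2d$ kernel lines of $K(e_i,\cdot)$, and $S'_j$ is spanned by $d$ of the $2d$ kernel lines of $K(\cdot,e_j)$.
\item Suppose that $\widetilde K=fKh^{-1}$, where $f,h\in GL_{2d}$, $hS_i=S_i$ and $hS'_j=\widetilde S'_j$ for all $i,j$. Then $f$ and $h$ are induced by one element $h_0\in GL_d$, and $\widetilde N=h_0Nh_0^{-1}$.
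\item The map $\cM_d\dashrightarrow\cN_d$, $N\mapsto K$, is dominant and generically finite.
\end{enumerate}
\end{proposition}

\begin{proof}
We assume that $N$ is invertible, as are all $N_{ji}-1$ and all differences of two entries in one row or in one column of $N$. Write $N_{\bullet i}$ and $N_{j\bullet}$ for the columns and rows of $N$. Then $S_i$ and $S'_j$ are complementary subspaces of dimension $d$, the maps $\pi N_{\bullet i}$ are injective, and the maps $N_{j\bullet}\iota$ are surjective.

(a) By (\ref{eq:K}), every member of the pencil $K(e_i,\cdot)$ maps $S_i$ into the $d$-dimensional space $\pi N_{\bullet i}Z$. Every member of $K(\cdot,e_j)$ maps $S'_j$ into $\pi(e_j\otimes Z)$. So the six pencils are block triangular. For $d=1$ the two diagonal entries of $K(e_1,q)$ vanish at the points of $\PP$ represented by
\[
q_j=\frac{N_{j2}}{N_{j2}-N_{j3}}\qquad\text{and}\qquad q_j=\frac1{N_{j1}-1}.
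\]
These points depend on different columns of $N$, and each of them runs over a dense subset of $\PP$. The other five pencils are treated by permuting indices and by transposing (\ref{eq:K}). Therefore the first assertion holds for a direct sum of $d$ generic scalar matrices, and by openness it holds for generic $N$. A pencil with simple spectrum is diagonalizable, and its invariant subspaces are spanned by its kernel lines. This gives the second assertion.

(b) We have $K(e_i,e_j)=A_{ij}-B_{ij}$, where
\[
A_{ij}z=\pi\big(e_j\otimes(N_{ji}-1)z_i\big),\qquad
B_{ij}=\pi N_{\bullet i}\,(N^{-1})_{ij}\,N_{j\bullet}\iota .
\]
The map $A_{ij}$ vanishes on $S_i$ and $B_{ij}$ vanishes on $S'_j$. So both are determined by $K$, $S_i$ and $S'_j$, and we get $\widetilde A_{ij}=fA_{ij}h^{-1}$ and $\widetilde B_{ij}=fB_{ij}h^{-1}$.

The automorphism $h$ of $\C^2\otimes Z$ preserves three distinct subspaces of the form $(\text{line})\otimes Z$, so it is induced by some $h_0\in GL_d$. The automorphism $f$ preserves the images $\pi(e_j\otimes Z)$ of the $A_{ij}$, so it is induced by some $f_0\in GL_d$. The relations for $A_{ij}$ now give
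\[
\widetilde N-\mathbf E=f_0(N-\mathbf E)h_0^{-1}.
\]
Hence $\pi\widetilde N=\pi f_0Nh_0^{-1}$ and $\widetilde N\iota=f_0Nh_0^{-1}\iota$. Cancelling the injective and the surjective factor in the relations for $B_{ij}$, we obtain $\widetilde N^{-1}=h_0N^{-1}f_0^{-1}$. Thus $\widetilde N=f_0Nh_0^{-1}$, and comparison with the displayed formula gives $f_0=h_0$.

(c) By (a), for a given $K$ there are finitely many possibilities for the six subspaces. By (b), the fibers of the map $(f,h,N)\mapsto fKh^{-1}$ are therefore finite unions of free $GL_d$-orbits. Its image has dimension $17d^2-d^2=16d^2$, which is the dimension of the space of all bilinear maps.
\end{proof}

\subsection{The Lax Matrix}

Fix affine coordinates $p=p^0+\lambda p^1$ and $q=q^0+\mu q^1$ on the two factors of $\PP\times\PP$, such that $e_1,e_2,e_3$ have finite nonzero coordinates. Write
\[
K(p,q)=X(\lambda)-\mu Y(\lambda),\qquad X(\lambda)=X_1(\lambda+\alpha),\quad Y(\lambda)=Y_1(\lambda+\beta),
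\]
and put $\gamma=Y_1^{-1}X_1$. By Proposition \ref{prop:Recover}(c) the matrices $X_1,Y_1$ are generically invertible for every $d$, and hence invertible over $\F$. The \emph{Lax matrix} is
\begin{equation}
L(\lambda)=Y(\lambda)^{-1}X(\lambda)=(\lambda+\beta)^{-1}\,\gamma\,(\lambda+\alpha),\qquad\alpha,\beta,\gamma\in\Mat_2(R).
\label{eq:L}
\end{equation}
It is the boundary measurement of a network on a cylinder with one source and one sink, glued from three pieces: a directed cycle around the cylinder, an edge of weight $\gamma$, and a pair of parallel edges one of which crosses the cut. The variety $\cN_d$ is birational to the variety of triples $(\alpha,\beta,\gamma)$ of $2d\times2d$ matrices modulo conjugation, and has dimension $8d^2+1$.

\begin{theorem}\label{th:Lax}
Let $R=\F$, and let $L,\widetilde L$ be the Lax matrices of $M$ and $\Phi(M)$. Then
\[
\widetilde L(\lambda)=T(\lambda)L(\lambda)T(\lambda)^{-1}\qquad\text{for some }T(\lambda)\in GL_2(\F(\lambda)).
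\]
In particular, the coefficients of the series $\tr L(\lambda)^k\in\F[[\lambda^{-1}]]$ are preserved by $\Phi$ as elements of the cyclic space $\F/[\F,\F]$.
\end{theorem}

\begin{proof}
Treat $\lambda,\mu$ as central variables, and let $\mathcal A$ be the ring $\F(\lambda)[\mu]$ with the polynomials $\varphi_j(q)$ inverted. The proofs of Lemmas \ref{lem:Inversion}, \ref{lem:Rescaling} and \ref{lem:Elimination} apply to any left $\mathcal A$-module $Z$, since $(a_i,a_4)$ and $(b_i,b_4)$ are bases for $i\leqslant3$. They give isomorphisms
\[
\ker(L-\mu)\simeq\cS^+(M)\simeq\cS^-(\Phi(M))\simeq\cS^+(\Phi(M))\simeq\ker(\widetilde L-\mu),
\]
natural in $Z$. The first functor is represented by the module of row vectors $\mathcal A^2/\mathcal A^2(L-\mu)$, and the last one by the analogous module for $\widetilde L$. By the Yoneda lemma these modules are isomorphic.

The roots $\mu_k$ of the polynomials $\varphi_j(q)$ are the coordinates of the points $e_k$. The leading coefficient $K(p^1,e_k)$ of $K(p,e_k)$ is invertible over $\F$, again by Proposition \ref{prop:Recover}(c). Hence $L-\mu_k$ is invertible over $\F(\lambda)$, and the first module is just $\F(\lambda)^2$ with $\mu$ acting as right multiplication by $L$. The same is true for $\widetilde L$, because $\Phi$ is birational for $d=1$. An isomorphism between the two modules is the required conjugation. To get the statement about traces, expand $T$ in $\F((\lambda^{-1}))$.
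\end{proof}

\section{$r$-Matrix Bracket and Commuting Traces}

Recall from \cite{VdB} that a double bracket on an algebra $A$ is a linear map $A\otimes A\to A\otimes A$ which changes sign when both the arguments and the tensor factors are exchanged, and which satisfies
\begin{align*}
\db{a,bc}&=(b\otimes1)\db{a,c}+\db{a,b}(1\otimes c),\\
\db{ab,c}&=(1\otimes a)\db{b,c}+\db{a,c}(b\otimes1).
\end{align*}
Multiplying the two tensor factors of $\db{a,b}$ we get an element $\{\overline a,b\}$, which depends only on the class $\overline a\in A/[A,A]$ and is a derivation in $b$. Its class in $A/[A,A]$ is denoted by $\{\overline a,\overline b\}$.

Equip the free algebra $A=\C\langle\alpha,\beta,\gamma\rangle$ of weights of our network with the double bracket
\begin{equation}
\db{\alpha,\alpha}=\alpha\otimes1-1\otimes\alpha,\qquad
\db{\beta,\beta}=1\otimes\beta-\beta\otimes1,
\label{eq:Bracket}
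\end{equation}
all other brackets between generators being zero. The next theorem and its proof are the rational version of the $r$-matrix calculus of \cite[Sections 4 and 5]{AOS}.

\begin{theorem}\label{th:RMatrix}
The series $L(\lambda)=(\lambda+\beta)^{-1}\gamma(\lambda+\alpha)\in A[[\lambda^{-1}]]$ satisfies
\begin{align}
\db{L(\lambda),L(\nu)}&=\frac{L(\lambda)\otimes L(\nu)-L(\nu)\otimes L(\lambda)}{\nu-\lambda},\label{eq:RMatrix}\\
\big\{\overline{L(\lambda)^k},L(\nu)\big\}&=\frac{k}{\nu-\lambda}\,\big[L(\lambda)^k,L(\nu)\big],\label{eq:LaxEquation}\\
\big\{\overline{L(\lambda)^k},\overline{L(\nu)^l}\big\}&=0.\label{eq:Involution}
\end{align}
\end{theorem}

\begin{proof}
We abbreviate $F(\lambda)$ to $F_\lambda$.

\step{I} Formula (\ref{eq:RMatrix}) holds for each of the three factors of $L$. For $\gamma$ both sides vanish. For $\lambda+\alpha$ it is the first relation in (\ref{eq:Bracket}), and for $F_\lambda=\lambda+\beta$ it holds with the opposite sign. For $H=F^{-1}$ the Leibniz identities give
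\[
\db{H_\lambda,H_\nu}=(H_\nu\otimes H_\lambda)\db{F_\lambda,F_\nu}(H_\lambda\otimes H_\nu)
=\frac{H_\lambda\otimes H_\nu-H_\nu\otimes H_\lambda}{\nu-\lambda}.
\]

\step{II} Let $F$ and $G$ satisfy (\ref{eq:RMatrix}) and have zero bracket with each other. Then
\[
\db{F_\lambda G_\lambda,F_\nu G_\nu}=\db{F_\lambda,F_\nu}(G_\lambda\otimes G_\nu)+(F_\nu\otimes F_\lambda)\db{G_\lambda,G_\nu}.
\]
The two terms $F_\nu G_\lambda\otimes F_\lambda G_\nu$ cancel, so $FG$ satisfies (\ref{eq:RMatrix}). This proves (\ref{eq:RMatrix}) for $L$.

\step{III} If $\db{a,b}=\sum u\otimes v$, then $\{\overline{a^k},b\}=k\sum ua^{k-1}v$. This gives (\ref{eq:LaxEquation}). By the derivation property, $(\nu-\lambda)\{\overline{L_\lambda^k},L_\nu^l\}=k[L_\lambda^k,L_\nu^l]$, which gives (\ref{eq:Involution}).
\end{proof}

A double bracket induces a bracket on matrix representations of $A$: if $\db{a,b}=\sum u\otimes v$, then $\{a_{ij},b_{kl}\}=\sum u_{kj}v_{il}$. In particular $\{\tr a,b\}$ is the value of $\{\overline a,b\}$. For (\ref{eq:Bracket}) we get the Lie--Poisson brackets on $\alpha$ and $\beta$, with opposite signs, and the entries of $\gamma$ are central. This Poisson structure is invariant under conjugation, so it descends to $\cN_d$. By Proposition \ref{prop:Recover}(c), the field $\C(\cM_d)$ is a finite extension of $\C(\cN_d)$, and the Poisson bracket extends to it uniquely. This is the Poisson structure of Theorem \ref{th:Main}(c).

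\section{Spectral Transform}

From now on $R=\Mat_d(\C)$, $Z=\C^d$, and $M$ is generic. The \emph{spectral curve} $C\subset\PP\times\PP$ is given by $\det K(p,q)=0$.

By Proposition \ref{prop:Recover}(c), $K$ is equivalent to a generic section of the globally generated bundle $\Mat_{2d}(\C)\otimes\cO(1,1)$. Hence it is transversal to the rank strata. Matrices of corank two have codimension four, so $C$ is smooth and $K$ has corank one along $C$. We obtain a line bundle
\[
\cE=\ker K|_C\subset\cO_C^{2d}.
\]
Its fiber at $(\lambda,\mu)$ is the eigenline of $L(\lambda)$ with eigenvalue $\mu$. Using Proposition \ref{prop:Recover}(a), we mark $C$ by
\begin{equation}
D_i=\{c\in C\cap\ell_i\;:\;\cE_c\subset S_i\},\qquad
D'_j=\{c\in C\cap\ell'_j\;:\;\cE_c\not\subset S'_j\}.
\label{eq:Marking}
\end{equation}

\begin{proof}[Proof of Theorem \ref{th:Main}(a)]
On $\PP\times\PP$ there is an exact sequence
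\begin{equation}
0\longrightarrow\cO(-1,-1)^{2d}\xrightarrow{\;K^t\;}\cO^{2d}\longrightarrow\cE^{-1}\longrightarrow0 .
\label{eq:Resolution}
\end{equation}
The bundle $\cO(-1,-1)$ has no cohomology. Hence $\chi(\cE^{-1})=2d$, and the surjection in (\ref{eq:Resolution}) is the evaluation map of $H^0(\cE^{-1})=\C^{2d}$. So the pair $(C,\cE)$ determines $K$ up to left and right multiplication. The marking determines the subspaces $S_i$ and $S'_j$. By Proposition \ref{prop:Recover}(b) we obtain a generically injective map $\cM_d\dashrightarrow\cP_d$. We have
\[
\dim\cP_d=4d^2+4d+(2d-1)^2=8d^2+1=\dim\cM_d,
\]
so it remains to check that $\cB_d$ is irreducible.

Let $W$ be the divisor of all $6d$ marked points on a marked curve. The bundle $\cO_C(2d,2d)(-W)$ has degree $8d^2-6d>2g-2$, so its $H^1$ vanishes. Since also $H^1(\PP\times\PP,\cO)=0$, the points of $W$ impose independent conditions on forms of bidegree $(2d,2d)$. Thus $\cB_d$ is open in a projective bundle over an open subset of $(\mathrm{Sym}^d\,\PP)^6$.
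\end{proof}

Note that under this isomorphism the map $\cM_d\dashrightarrow\cN_d$ is the one which forgets the marking.

\section{Kontsevich's Map as a Refactorization}

\begin{theorem}\label{th:Shift}
The matrices $M$ and $\widetilde M=\Phi(M)$ have the same spectral curve and complementary markings. Their line bundles are related by
\begin{equation}
\widetilde\cE\simeq\cE\otimes\cO_C(1,-1)\otimes\cO_C\Big(\sum_j\widetilde D'_j-\sum_i\widetilde D_i\Big),
\label{eq:Shift}
\end{equation}
where $\widetilde D_i,\widetilde D'_j$ is the marking of $\widetilde M$.
\end{theorem}

\begin{proof}
By Lemmas \ref{lem:Inversion}, \ref{lem:Rescaling} and \ref{lem:Elimination}, the two spectral curves agree away from the six lines. Hence they coincide. At every point of $C$ the spaces $\cS^+(M)\simeq\cS^-(\widetilde M)$ and $\cS^+(\widetilde M)$ are lines. Taking into account how the equations scale with $p$ and $q$, they form line subbundles
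\[
\cS^\pm\subset\bigoplus_{i,j}\cO_C(\pm\delta_{i4},\mp\delta_{j4})\otimes Z .
\]
By Lemma \ref{lem:Elimination} we have $\cS^+(M)\simeq\cE(0,-1)$ and $\cS^+(\widetilde M)\simeq\widetilde\cE(0,-1)$.

\step{I} We find the bidegree of the isomorphism $x\mapsto x'$ of Lemma \ref{lem:Inversion}. Replace $p$ by $tp+s$. Then $a_i$ is replaced by $Ga_i$ for $i\leqslant3$, while $a_4=t^{-1}Ga_4$, where $G\in GL_2$ has determinant $t$. The fourth row of $x$, and with it $\eta_4$, is multiplied by $t$. By (\ref{eq:XiEta}), $\xi_j$ is replaced by $G\xi_j$, so $x'_{ij}$ is multiplied by $t$ for $i\leqslant3$.

Now replace $q$ by $tq+s$. Then $\eta_i$ is replaced by $t^{-1}G\eta_i$, so for $j\leqslant3$ both $\xi_j$ and $x'_{ij}$ are multiplied by $t^{-1}$. Therefore
\begin{equation}
\cS^+(M)\simeq\cS^-(\widetilde M)(1,-1).
\label{eq:StepOne}
\end{equation}

\step{II} We express the marking in terms of a nonzero solution $x\in\cS^+$ at a point $c\in C$. It is enough to consider $\ell_1$ and $\ell'_1$.

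Let $p=e_1$, so that $x_{4j}=-x_{1j}$ for all $j$. If $z_1=0$, then the equation $Kz=0$ reads $\pi N_{\bullet1}u_1=0$. Thus $u_1=0$, and by (\ref{eq:Solution}) the first row of $x$ vanishes. The converse is clear, so
\begin{equation}
c\in D_1\iff\text{rows $1$ and $4$ of $x$ vanish.}
\label{eq:Rows}
\end{equation}
Let $q=e_1$. By (\ref{eq:Solution}), $(Nz)_1=0$ if and only if $u=0$, so
\begin{equation}
c\notin D'_1\iff\text{columns $2$ and $3$ of $x$ vanish.}
\label{eq:Columns}
\end{equation}
Both descriptions are gauge invariant, and they apply to $\widetilde M$ as well.

\step{III} Formula (\ref{eq:Rho}) defines a rational map of line bundles
\[
\rho:\cS^+(\widetilde M)\dashrightarrow\cS^-(\widetilde M)(2,-2),
\]
which is invertible away from the six lines. Let $y$ be a local generator of $\cS^+(\widetilde M)$ near $c$.

Let $c\in\ell_1$. By transversality $\varphi_2(p)$ and $\varphi_3(p)$ have simple zeros at $c$, and the other factors in (\ref{eq:Rho}) are units. If $c\notin\widetilde D_1$, then $\rho(y)$ is regular and nonzero at $c$ by (\ref{eq:Rows}). If $c\in\widetilde D_1$, then all rows of $\rho(y)$ vanish at $c$, and rows $2,3$ together vanish to order exactly one.

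Let $c\in\ell'_1$. Now columns $2,3$ are divided by functions with simple zeros. If $c\in\widetilde D'_1$, then $\rho(y)$ has a simple pole by (\ref{eq:Columns}). Otherwise it is regular, and its columns $1,4$ do not both vanish at $c$.

Hence the divisor of $\rho$ is $\sum\widetilde D_i-\sum\widetilde D'_j$. Together with (\ref{eq:StepOne}) this gives (\ref{eq:Shift}).

\step{IV} We compare the markings. Let $x$ span $\cS^+(M)$ at $c$, and let $x'$ be its image, which spans $\cS^-(\widetilde M)$ at $c$.

Let $c\in D_1$. Then $a_2=a_3$, and $\eta_1=\eta_4=0$ by (\ref{eq:Rows}). By (\ref{eq:XiEta}) all $\xi_j$ lie in $a_2\otimes Z$, so rows $2,3$ of $x'$ vanish. By Step III, at a point of $\widetilde D_1$ these rows of a generator of $\cS^-(\widetilde M)$ do not both vanish. Hence $c\notin\widetilde D_1$.

Let $c\in C\cap\ell'_1$ and $c\notin D'_1$. By (\ref{eq:Columns}) all $\eta_i$ lie in $b_2\otimes Z$. Since $b_1$ and $b_4$ are not proportional to $b_2$, equation (\ref{eq:XiEta}) gives $\xi_1=\xi_4=0$. So columns $1,4$ of $x'$ vanish, and $c\in\widetilde D'_1$ by Step III.

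Each marked subset consists of $d$ points out of $2d$, so the markings are complementary.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:Main}(b)]
Apply Theorem \ref{th:Shift} twice. Two complementary markings add up to the full intersections of $C$ with the lines. So $\Phi^2$ multiplies $\cE$ by $\cO_C(2,-2)\otimes\cO_C(-3,3)=\cO_C(-1,1)$.
\end{proof}

\begin{corollary}
Up to conjugation by a constant matrix, $\Phi^2$ is the refactorization
\[
Y(\lambda)^{-1}X(\lambda)\;\longmapsto\;X(\lambda)Y(\lambda)^{-1}.
\]
\end{corollary}

\begin{proof}
For a local section $\psi$ of $\cE$, the vector $Y\psi=\mu^{-1}X\psi$ is an eigenvector of $XY^{-1}$ with eigenvalue $\mu$. This formula defines a morphism $\cE(-1,1)\to\cO_C^{2d}$. Its components are linearly independent, because the eigenvectors over a generic $\lambda$ span $\C^{2d}$. By (\ref{eq:Resolution}) for $\Phi^2(M)$, they form a basis of sections of the dual of $\cE(-1,1)$. So, after a constant change of basis, $XY^{-1}$ has the same eigenvalues and eigenvectors as the Lax matrix of $\Phi^2(M)$.
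\end{proof}

\begin{corollary}
The polynomials (\ref{eq:Commutator}) of $M$ and of $\Phi(M)$ are proportional.
\end{corollary}

\begin{proof}
Let $P$ and $Q$ have distinct diagonal entries $P_i$ and $Q_j$, and take $a_i=(1,P_i)$, $b_j=(1,Q_j)$ for $i,j\leqslant4$. The space $\cS(M;U_a,U_b^\perp)$ consists of the arrays $x_{ij}=u_j+P_iv_j$ with
\[
Mu+PMv=0,\qquad MQu+PMQv=0.
\]
Eliminating $u$ we get $[P,MQM^{-1}]\,Mv=0$. On the other hand, moving $P_4$ and $Q_4$ to infinity identifies this space with $\cS^-(M)$ at the point of $\PP\times\PP$ given by the two cross-ratios. So, away from the diagonals, (\ref{eq:Commutator}) vanishes exactly on the preimage of $C$.

The equation of this preimage is a square-free polynomial of degree $2d$ in each of the eight variables, with no diagonal factors. The polynomial (\ref{eq:Commutator}) has degree at most $2d$ in each variable, since each variable enters the commutator with a matrix coefficient of rank at most $2d$. Hence (\ref{eq:Commutator}) is a nonzero constant multiple of that equation, which depends only on $C$.
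\end{proof}

\section{Interpolating Hamiltonians and Closures of Orbits}

Call $\lambda_0\in\C$ \emph{regular} if $L(\lambda_0)$ is defined and has $2d$ distinct nonzero eigenvalues. This is a condition on the curve $C$. Let $c=(\lambda_0,\mu_0)$ be a point of $C$ over a regular value. Keeping $\lambda_0$ fixed and varying the curve, we regard $\log\mu_0$ as a local holomorphic function on $\cB_d$.

\begin{lemma}\label{lem:Flow}
The Hamiltonian flow of $\log\mu_0$ fixes $C$ and moves $\cE$ with constant velocity
\[
\frac{\partial}{\partial\lambda_0}\big[\cO_C(-c)\big]\in H^1(C,\cO_C).
\]
\end{lemma}

\begin{proof}
Let $\mu_s$ and $\Pi_s$ be the eigenvalues and the spectral projectors of $L(\lambda_0)$. The Lax equation (\ref{eq:LaxEquation}) says that
\[
\sum_s\mu_s^k\,\{\log\mu_s,L(\lambda)\}=\sum_s\mu_s^k\,\frac{[\Pi_s,L(\lambda)]}{\lambda-\lambda_0}\qquad\text{for all }k\geqslant1.
\]
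So the equality holds term by term. The flow of $\log\mu_0$ is thus $\dot L=[\Pi_0/(\lambda-\lambda_0),L]$, and it preserves $C$.

Choose local generators $\psi_r$ of $\cE$ on an open cover of $C$, depending holomorphically on time. Differentiating $L\psi_r=\mu\psi_r$ we get
\[
\dot\psi_r-\frac{\Pi_0\psi_r}{\lambda-\lambda_0}=f_r\psi_r
\]
with meromorphic functions $f_r$. The projector $\Pi_0$ fixes $\cE_c$ and annihilates the other eigenlines over $\lambda_0$. Hence $f_r$ is regular away from $c$ and has polar part $-1/(\lambda-\lambda_0)$ at $c$. The velocity of $\cE$ is represented by the cocycle $\partial_t\log(\psi_r/\psi_{r'})=f_r-f_{r'}$, whose class depends only on this polar part. The bundle $\cO_C(-c)$ has generators $\lambda-\lambda_0$ near $c$ and $1$ elsewhere, and $\partial_{\lambda_0}\log(\lambda-\lambda_0)$ has the same polar part.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:Main}(c)]
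\step{I} The traces of powers of $L(\lambda)$ determine $C$, so the functions on $\cB_d$ are algebraic over them. By (\ref{eq:Involution}) these functions are in involution. The velocities in Lemma \ref{lem:Flow} span $H^1(C,\cO_C)$, since a holomorphic differential orthogonal to all of them vanishes on an open subset of $C$. So the Hamiltonian vector fields of the functions on $\cB_d$ span the tangent space to a generic fiber, which has dimension $g$. It follows that the kernel of the Poisson tensor lies in the conormal space to the fiber and has codimension $g$ in it. Hence the rank is $2g$.

\step{II} Over a small analytic open subset of $\cB_d$ choose points $c\in C\cap\ell_i$ and $c'\in C\cap\ell'_j$ depending holomorphically on the curve. We claim that the shift by $\cO_C(c-c')$ is a Poisson map.

For generic $C$ both points lie over regular values of $\lambda$, because this open condition holds for a union of $2d$ generic curves of bidegree $(1,1)$. Join them by a path in $C$ lying over regular values and put
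\[
H=\int_c^{c'}\log\frac{\mu}{\mu(c')}\;d\lambda,
\]
with the branch of the logarithm which vanishes at $c'$. When the curve varies, the endpoints do not contribute to $dH$: the numbers $\lambda(c)$ and $\mu(c')$ are constant, and the integrand vanishes at $c'$. Thus $dH$ is the integral over $\lambda_0$ of the differentials $d\log\mu_0$. By Lemma \ref{lem:Flow}, the Hamiltonian vector field of $H$ is constant along each fiber, and its time one flow is the shift by $\cO_C(c-c')$. This flow is defined on entire fibers. For small times it preserves the Poisson tensor on an open set where the tensor is regular. By analytic continuation and the group law, it does so everywhere and for all times.

\step{III} By Theorem \ref{th:Shift}, $\Phi$ is the composition of two maps. The first keeps $(C,\cE)$ and replaces the marking by its complement. It is an automorphism of $\cM_d$ over $\cN_d$, so it is Poisson. The second is the shift (\ref{eq:Shift}). Representing $\cO_C(1,-1)$ by the divisor $C\cap\ell_1-C\cap\ell'_1$, we write this shift locally as a composition of shifts from Step II and their inverses. Hence $\Phi$ is Poisson.
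\end{proof}

\begin{proof}[Proof of Theorem \ref{th:Main}(d)]
First we show that $\cO_C(-1,1)$ has infinite order for very general $C$. For $d=1$, any two distinct line bundles of degree two embed an elliptic curve in $\PP\times\PP$ with bidegree $(2,2)$, and their difference can be any nonzero point of the Jacobian. So by part (b) no power of $\Phi^2$ is the identity on $\cM_1$.

Suppose that $\cO_C(-k,k)$ is trivial for generic $C$, for some $k\geqslant1$ and some $d$. Then $\Phi^{2k}$ is the identity on $\cM_d$, so it preserves the traces of the nine entries of $N$. Restricting this identity to matrices $M$ whose entries are generic multiples of $\mathbf 1_d$, we find that $\Phi^{2k}$ is the identity on $\cM_1$, a contradiction. Hence for each $k$ the curves on which $\cO_C(-k,k)$ is trivial form a proper closed subset.

Next, for a very general member $C$ of a very ample linear system on a smooth complex projective surface with $H^1(\cO)=0$, one has $\mathrm{End}(\mathrm{Jac}(C))=\mathbb Z$ provided the genus is positive \cite{CG}. In particular, our very general Jacobian is simple, and a point of infinite order generates a Zariski dense subgroup of it. So a very general orbit of $\Phi^2$ is dense in its fiber. The map $\Phi$ exchanges this fiber with a different one, because $\sigma$ has no fixed points.

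Finally, a rational integral of $\Phi$ is constant on very general fibers. Hence it is a function on $\cB_d$, and by part (b) such a function is an integral exactly when it is $\sigma$-invariant.
\end{proof}

\section{Discussion and Open Questions}

The Lax representation of Theorem \ref{th:Lax} is an identity in the free skew field, and the involutivity in Theorem \ref{th:RMatrix} is an identity in the cyclic space of the weights $\alpha,\beta,\gamma$. The bracket, however, was transferred from the weights to the entries of $M$ only after specialization to matrices, through a finite cover. We do not know whether $\F$ itself carries a double bracket which induces it.

Lemma \ref{lem:Inversion} resembles the Coxeter functors which I.~Gelfand and V.~Ponomarev introduced for the four subspace problem \cite{GP}. The $n$ subspace problem is of finite type for $n\leqslant3$, tame for $n=4$ and wild for $n\geqslant5$, which matches the behavior of $\Phi$. Moreover, the growth rate found in \cite{BT} is the larger root of $t^2-(n^2-4n+2)t+1$, and this is the square of the spectral radius of the corresponding Coxeter transformation. We have not made this analogy precise. It suggests looking for similar integrable maps attached to the other tame quivers.

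\end{document}
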